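\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbc{\mathbb{C}}
\newcommand\bbp{\mathbb{P}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\bbr{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bE{\mathbf{E}}
\newcommand\field{\mathfrak{K}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}

\title{The deformed Hermitian--Yang--Mills equation in spaces of non-Archimedean metrics of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
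\maketitle

\begin{abstract}\noindent
Given a degeneration of projective manifolds and a stable line bundle on it, we solve the supercritical deformed Hermitian--Yang--Mills equation and the $J$-equation on the associated Berkovich space. The background may be any continuous psh metric. The solution has finite energy, and it is the unique limit of models whose special fibres are asymptotically semistable. The solutions on the complex fibres converge to it. This applies in particular to collapsing Calabi--Yau backgrounds.
\end{abstract}

\tableofcontents

\section*{Introduction.}

\paragraph{The complex picture.} Let $Y$ be a complex projective manifold of dimension $n\geq2$, with line bundles $L$ and $H$, and let $\chi$ be a metric on $H$ with Kähler curvature. To treat two equations at once, let $\iota$ be a symbol with $\iota^2=-1$ or $\iota^2=0$. For a real number $s$, positive if $\iota^2=0$, put
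$$Q_p(a,b)=\operatorname{Im}(a+\iota b)^p,\qquad P_{p,s}(a,b)=\operatorname{Re}(a+\iota b)^p-s\,Q_p(a,b).$$
One looks for a smooth metric $\phi$ on $L$ with
\begin{equation}\label{eq_main}
P_{n,s}(dd^c\phi,dd^c\chi)=0,\qquad P_{p,s}(dd^c\phi,dd^c\chi)>0\quad(0<p<n).
\end{equation}
Let $\lambda_j$ be the eigenvalues of $dd^c\phi$ with respect to $dd^c\chi$. If $\iota^2=-1$, then \eqref{eq_main} reads $\sum\operatorname{arccot}\lambda_j=\operatorname{arccot}s\in(0,\pi)$. This is the supercritical deformed Hermitian--Yang--Mills (dHYM) equation, the mirror of the special Lagrangian equation (\cite{lyz}, \cite{cjy}). If $\iota^2=0$, it is the $J$-equation $\sum1/\lambda_j=1/s$ of \cite{don} and \cite{xchen}.

Call $(Y,L,H)$ \emph{stable of slope $s$} if $P_{n,s}(L,H)\cdot Y=0$ and $P_{p,s}(L,H)\cdot V>0$ for every subvariety $V$ of dimension $0<p<n$. By the work of G.~Chen \cite{gchen}, completed in \cite{clt}, \cite{dp} and \cite{song}, stability is equivalent to the solvability of \eqref{eq_main}.

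\paragraph{The non-Archimedean problem.} Non-Archimedean pluripotential theory aims to produce canonical metrics on Berkovich spaces, and to identify them with limits of complex ones. For the Monge--Ampère equation, this was achieved by Boucksom--Favre--Jonsson \cite{bfj15} and Y.~Li \cite{yli}. Reboulet \cite{reb22} gave the space $\cE^1$ of finite-energy metrics the distance and the geodesics on which the complex variational method rests.

It is natural to ask which other equations of Kähler geometry can be solved in this space. The dHYM equation is a prime candidate, because mirrors of symplectic manifolds are non-Archimedean spaces \cite{ks}. Haiden--Katzarkov--Kontsevich--Pandit \cite{hkkp} propose that stable objects over such fields should carry harmonic metrics, where harmonicity is a semistability condition on the reduction. They prove this for quiver representations.

On surfaces, \eqref{eq_main} is a Monge--Ampère equation for $\phi-s\chi$. For $n\geq3$ we know of no earlier non-Archimedean solution, and there are two obstacles. The underlying functional is concave only on a set defined by pointwise curvature inequalities. Moreover, the equation between measures does not determine the metric (Remark \ref{rem_example}).

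\paragraph{The setting.} Let $S$ be a smooth complex affine curve, with a local parameter $t$ at a point $0$. Let $\cX\to S^*=S\setminus\{0\}$ be a smooth projective morphism with connected fibres $X_t$ of dimension $n\geq2$. Let $L$ and $H$ be line bundles on $\cX$, with $H$ relatively ample. We shrink $S$ whenever convenient. Write $X$ for the induced variety over $\field=\bbc((t))$, where $|t|=e^{-1}$. \emph{We assume that $(X_{\bar\field},L,H)$ is stable of slope $s$.}

Fix an integer $\kappa\geq0$ with $\kappa>-s$, taking $\kappa=0$ if $\iota^2=0$. Since $L-sH$ is nef, $A=L+\kappa H$ is ample. To metrics $\phi$ on $L$ and $\chi$ on $H$ we always associate the metric
$$\psi=\phi+\kappa\chi$$
on $A$, and similarly with indices or primes.

Sections $\xi_j$ of a multiple $dN$ of a $\bbq$-line bundle on $\cX$, which embed the fibres, define metrics
$$v=\tfrac1d\max_j\log|\xi_j|\ \text{ on }X^{\mathrm{an}},\qquad v_t=\tfrac1{2d}\log\sum_j|\xi_j|^2\ \text{ on }X_t.$$
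We call these Fubini--Study metrics \emph{algebraic}. Put $\Lambda=\log|t|^{-1}$ on $X_t$ and $\Lambda=1$ on $X^{\mathrm{an}}$, and set
$$\|u\|=\Lambda^{-1}\sup|u|,\qquad\la u,\mu\ra=\Lambda^{-1}\int u\,\mu,$$
$$I(\psi,\psi')=\la\psi-\psi',(dd^c\psi')^n-(dd^c\psi)^n\ra.$$
The quasi-metric $I$ defines the strong topology of $\cE^1(A)/\bbr$. We use two notions of convergence as $t\to0$.
\begin{itemize}
\item $\chi_t\to\chi$ \emph{uniformly} if $\limsup\|\chi_t-v_t\|\leq\|\chi-v\|$ for all algebraic $v$. This is $C^0$ convergence on the hybrid space.
\item $\psi_t\to\psi$ \emph{in energy} if for every $\eps>0$ there is an algebraic $v$ with $I(\psi,v)<\eps$ and $\limsup I(\psi_t,v_t)<\eps$.
\end{itemize}

\paragraph{Admissible metrics.} Let $\phi$, $\chi$ be model metrics, given by line bundles $\mathcal L$, $\mathcal H$ on a model of $X$. We write $\sigma_q(\phi,\chi)\geq s'$ if
$$(\mathcal L+\iota\mathcal H)^p\cdot V\ \in\ \Sigma_{s'}:=\{x+\iota y:\ y\geq0,\ x\geq s'y\}$$
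for all subvarieties $V$ of the special fibre of dimension $1\leq p\leq q$. Thus $\sigma_n(\phi,\chi)\geq s$ means that the special fibre is semistable.

Now let $\chi$ be any continuous psh metric on $H$. A metric $\phi$ on $L$ with $\psi\in\cE^1(A)$ is \emph{admissible} for $\chi$ if there are algebraic metrics $\chi_j$, model metrics $\phi_j$ and numbers $\eta_j\to0$ with
$$\|\chi_j-\chi\|\to0,\qquad I(\psi_j,\psi)\to0,\qquad\sigma_n(\phi_j,\chi_j)\geq s-\eta_j.$$
This condition replaces the inequalities in \eqref{eq_main}.

\paragraph{Theorem A.} \emph{Let $\chi$ be a continuous psh metric on $H$ over $X^{\mathrm{an}}$.
\begin{enumerate}
\item There is an admissible metric $\phi$ for $\chi$, and it is unique up to a constant.
\item It solves $P_{n,s}(dd^c\phi,dd^c\chi)=0$, as an equality of measures on $X^{\mathrm{an}}$.
\item If $\phi'$ is admissible for $\chi'$, then $I(\psi,\psi')\leq C\|\chi-\chi'\|^\alpha$. Here $\alpha>0$ depends only on $n$, and $C$ is uniform for $\chi,\chi'$ in a bounded set.
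\end{enumerate}}

\paragraph{Theorem B.} \emph{Let $\chi_t$ be smooth metrics with Kähler curvature, converging uniformly to $\chi$. For all small $t$, equation \eqref{eq_main} has a solution $\phi_t$ on $X_t$, and
$$\phi_t+\kappa\chi_t\to\phi+\kappa\chi\quad\text{in energy},$$
with $\phi$ as in Theorem A. The measures $(dd^c\phi_t)^p\wedge(dd^c\chi_t)^{n-p}$ converge weakly on the hybrid space to $(dd^c\phi)^p\wedge(dd^c\chi)^{n-p}$.}

\bigskip\noindent No curvature bound on $\chi_t$ is assumed, and no subsequence is taken. On a polarized Calabi--Yau degeneration whose essential skeleton has positive dimension, the Ricci-flat potentials converge uniformly \cite{yli}. \emph{Hence the dHYM metrics of a stable line bundle over collapsing Calabi--Yau manifolds have a unique limit, determined by the algebraic geometry of the degeneration.}

For the $J$-equation there is also a variational characterization, which does not mention models.

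\paragraph{Theorem C.} \emph{Assume $\iota^2=0$. Up to a constant, the admissible metric is the unique minimizer on $\cE^1(L)$ of the non-Archimedean $J$-functional, that is, of the primitive of $v\mapsto-P_{n,s}(dd^cv,dd^c\chi)$.}

\bigskip\noindent Semistability is necessary for an admissible metric to exist (Remark \ref{rem_semistable}). We do not treat the strictly semistable case, and we do not prove that $\phi$ is continuous.

\paragraph{Strategy of proof, and earlier work.} There are four ingredients.

First, Bergman kernels preserve the inequalities in \eqref{eq_main}, up to an error which is uniform over all submanifolds of a given projective space. That local Bergman kernels preserve such inequalities is due to J.~Liu \cite{liu} and Fu--Li--Zhang--Zhang \cite{flzz2}. We prove a global version, which places approximate solutions on all fibres in one finite-dimensional family.

Second, semialgebraic curve selection in this family produces models with almost semistable special fibre. Energies are controlled through resultants, as in \cite{zhang}, \cite{bhj} and \cite{reb25}.

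Third, we prove a monotonicity inequality (Proposition \ref{prop_monotone}), valid over both kinds of fields. It shows that any two approximate solutions are close in energy, provided a strict subsolution of bounded energy exists.

Fourth, we produce such subsolutions uniformly in $t$ and $\chi$. The tool is the critical value of a perturbed functional, which is convex in the perturbation parameter and Lipschitz in $\chi$. Collins--Székelyhidi \cite{cs} used a similar comparison of functionals to change the background metric in the $J$-equation.

The existence theory on a fixed complex manifold is quoted in Theorem \ref{thm_nakai}. In the generality that we need, it rests on the preprints \cite{lin} and \cite{cnx}.

\paragraph{Organization of the article.} Section \ref{sect_slopes} deals with the inequalities $\sigma_q\geq s'$. Section \ref{sect_transfer} contains the first two ingredients, Section \ref{sect_energy} the third, and Section \ref{sect_uniform} the fourth. The main theorems are proved in Section \ref{sect_proofs}.

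\section*{Notation.}

Line bundles and metrics are written additively, and $\field'$ denotes a finite extension of $\field$. A \emph{regular} metric is a smooth metric on a fibre $X_t$, or a model metric on some $X_{\field'}$, with real coefficients allowed. A model metric is semipositive if it is nef on the special fibre. Inequalities between polynomials of degree $p$ in curvatures of model metrics are tested on the $p$-dimensional subvarieties of the special fibre.

We abbreviate $P_{p,s}(dd^c\phi,dd^c\chi)$ to $P_{p,s}(\phi)$, and likewise for $Q_p$. We put
$$M(\phi)=P_{n,s}(\phi),$$
a signed measure of total mass zero. The index $t$ of an algebraic metric is often dropped. Positive constants $C,c,\alpha$ may change from line to line; they never depend on $t$ or $\field'$.

\section{Slopes.}\label{sect_slopes}

Throughout, slopes $s',s''$ range over a compact subset of $(-\kappa,\infty)$, on which constants may depend.

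\subsection{Slopes of Hermitian forms.}

Let $f(\lambda)=\operatorname{arccot}\lambda\in(0,\pi)$ if $\iota^2=-1$. If $\iota^2=0$, let $f(\lambda)=1/\lambda$ for $\lambda>0$, and $f(\lambda)=+\infty$ otherwise. Let $a$ and $b>0$ be Hermitian forms, with relative eigenvalues $\lambda_j$. We define $\sigma_q(a,b)$ by declaring that $\sigma_q(a,b)\geq s'$ when the sum of the $q$ largest $f(\lambda_j)$ is at most $f(s')$.

By interlacing and induction on the dimension, this condition is equivalent to
\begin{equation}\label{eq_sector}
\det\big((a+\iota b)|_W\big)\in\Sigma_{s'}\quad\text{for all subspaces }W\text{ with }1\leq\dim W\leq q.
\end{equation}
For smooth metrics, $\sigma_q(\phi,\chi)$ is the minimum over the manifold of $\sigma_q(dd^c\phi,dd^c\chi)$.

\begin{lemma}\label{lem_slopes}
\begin{enumerate}
\item The function $a\mapsto\sigma_q(a,b)$ is increasing and concave.
\item If $\sigma_q(a,b)\geq s'\geq s''$ and $1\leq p\leq q$, then
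$$0\leq Q_p(a,b)\leq C(a+\kappa b)^p,\qquad P_{p,s''}(a,b)\geq c\,(s'-s'')(a+\kappa b)^p.$$
\item If $0\leq\eps<1$ and $P_{p,s'}(a,b)\geq\eps(a+\kappa b)^p$ for $1\leq p\leq q$, then $\sigma_q(a,b)\geq s'+c\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sigma_q$ is a minimum over $q$-planes, it suffices to prove (1) in dimension $q$. There it is the concavity of $\cot\sum\operatorname{arccot}\lambda_j$ on the convex set $\{\sum\operatorname{arccot}\lambda_j<\pi\}$ (\cite[Proposition 2.2]{clt}), or that of the harmonic mean.

For the rest, diagonalize the forms. On a coordinate $p$-plane, put $\Theta=\sum f(\lambda_j)$ and $m=\prod(\lambda_j^2-\iota^2)^{1/2}$. Up to the factor $p!$, the coefficients of $Q_p$ and $P_{p,s''}$ are
$$m\sin\Theta\quad\text{and}\quad m\,\frac{\sin(f(s'')-\Theta)}{\sin f(s'')}$$
if $\iota^2=-1$, and $m\Theta$ and $m(1-s''\Theta)$ if $\iota^2=0$. When all $\lambda_j\geq s'$, the number $m$ is comparable to $\prod(\lambda_j+\kappa)$. This gives (2).

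In (3), the case $p=1$ gives $\lambda_j\geq s'$. By induction on $p$ we get $\Theta\leq f(s')$; when $\iota^2=-1$, this uses that each new angle is less than $\pi$. The formulas then give $\Theta\leq f(s')-c\eps$.
\end{proof}

\subsection{The Nakai--Moishezon criterion.}

Let $F_p$ be a monic real polynomial of degree $p$, and put $F_{j-1}=F_j'/j$. Assume that each of $F_1,\dots,F_p$ has a real root, and that their largest real roots are strictly increasing. We write $F_j(a,b)$ for the homogenized polynomials.

\begin{theorem}[{\cite{cnx}, \cite{lin}; see also \cite{flzz1}}]\label{thm_nakai}
Let $Y$ be a projective manifold of dimension $p$. Let $\ell,h$ be real Néron--Severi classes, and $b\in h$ a Kähler form. Let $\nu\geq0$ be a smooth form of top degree with $\int\nu=F_p(\ell,h)\cdot Y$. Assume that, for some $c>0$,
$$F_j(\ell,h)\cdot V\geq c\,h^j\cdot V$$
for all subvarieties $V$ of dimension $0<j<p$. Then there is a unique smooth form $a\in\ell$ with $F_p(a,b)=\nu$ and $F_j(a,b)>0$ for $0<j<p$.
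\end{theorem}

\noindent The numerical criterion is that of \cite{cnx}. Given a subsolution, existence and uniqueness for variable $\nu$ are proved in \cite{lin}.

The polynomials $F_j(x)=P_{j,s'}(x,1)$ satisfy the assumption. All their roots are real, and the largest one is simple, equal to $\cot(f(s')/j)$ or to $js'$. The assumption therefore also holds for small perturbations of these polynomials.

The linearized operator $u\mapsto dd^cu\wedge F_{p-1}(a,b)$ is elliptic and self-adjoint, with the constants as kernel. Hence solutions depend smoothly on parameters.

\subsection{Slopes of model metrics.}

By the projection formula, the condition $\sigma_q(\phi,\chi)\geq s'$ for model metrics does not depend on the model. It is invariant under base change and Galois conjugation. Testing it on curves shows that $\chi$ and $\psi$ are semipositive.

\begin{lemma}\label{lem_numerical}
The concavity in Lemma \ref{lem_slopes}(1) and the inequalities in Lemma \ref{lem_slopes}(2) also hold for model metrics.
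\end{lemma}
\begin{proof}
Assume $\sigma_q(\phi,\chi)\geq s'$. Let $Y$ be a resolution of a subvariety of the special fibre, of dimension $p\leq q$. Let $\ell,h$ be the induced classes on $Y$, and $D$ an ample class.

Given $s_1<s'$, choose $k$ so large that, for $1\leq i\leq p$, we have $(k+\iota)^i\Sigma_{s'}\subset\Sigma_{s_1}$ and $P_{i,s_1}(k,1)>0$. Put $\ell_\eps=\ell+\eps kD$ and $h_\eps=h+\eps D$. For a subvariety $W\subseteq Y$ of dimension $j\geq1$,
$$(\ell_\eps+\iota h_\eps)^j\cdot W=\sum_i\binom ji\eps^i(k+\iota)^i\,(\ell+\iota h)^{j-i}\cdot D^i\cdot W.$$
The cycles $D^i\cdot W$ are effective, so every term lies in $\Sigma_{s_1}$. The term $i=j$ then gives $P_{j,s_1}(\ell_\eps,h_\eps)\cdot W\geq c(\eps)\,h_\eps^j\cdot W$.

By Theorem \ref{thm_nakai} and Lemma \ref{lem_slopes}(3), for \emph{every} Kähler form $b\in h_\eps$ there is $a\in\ell_\eps$ with $\sigma_p(a,b)\geq s_1$. For several metrics $\phi$, we may use the same $k$ and $b$. We apply Lemma \ref{lem_slopes} to these forms and integrate over $Y$, using \eqref{eq_sector}. It remains to let $\eps\to0$, and then $s_1\to s'$.
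\end{proof}

\section{From complex to non-Archimedean metrics.}\label{sect_transfer}

Algebraic metrics are uniformly dense among continuous psh metrics on $X^{\mathrm{an}}$, hence strongly dense in $\cE^1$. Indeed, in a Fubini--Study metric one may round the constants to rationals and absorb them into powers of $t$. One then truncates the coefficients of the sections, and adds further sections multiplied by a high power of $t$.

We fix algebraic reference metrics $\rho_H$ on $H$ and $\rho=c_0\rho_H+\rho'$ on $A$. Here $c_0>0$ is a small rational number and $\rho'$ is algebraic on $A-c_0H$. Thus $dd^c\rho_H\leq C\,dd^c\rho$.

For semialgebraic geometry we refer to \cite{bcr}. We often use that a locally bounded semialgebraic function of $t\neq0$ is $O(|t|^{-C})$ as $t\to0$.

\subsection{A transfer principle.}

Fix finitely many relatively ample line bundles $N_i$ on $\cX$, and integers $d_i$. We may assume that the direct images of the $N_i$ are free and commute with base change. Let $\cZ\to S^*$ be the variety of points $z=(t,(\xi_{ij}))$ where, for each $i$, the sections $\xi_{i0},\dots,\xi_{id_i}\in H^0(X_t,N_i)$ have no common zero.

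A \emph{parametrized metric} $v(z)$ is a $\bbq$-linear combination of the metrics $\frac12\log\sum_j|\xi_{ij}|^2$ and of fixed algebraic metrics. A $\field'$-point $z$ of $\cZ$, over the natural map $\operatorname{Spec}\field'\to S^*$, gives a model metric $v(z)$ in the same way, using $\max_j\log|\xi_{ij}|$. An \emph{energy} is a $\bbq$-linear combination of quantities
$$\Lambda^{-1}\sup u,\qquad\la u,dd^cv_1\wedge\dots\wedge dd^cv_n\ra,$$
where $u$ and the $v_i$ are parametrized metrics, and $u$ is on the trivial bundle. Below, $\phi$ is a parametrized metric on $L$ and $\chi$ is algebraic.

\begin{lemma}\label{lem_arc}
Let $z(r)$ be a holomorphic map from a punctured disc to $\cZ$, meromorphic at $r=0$, whose image in $S$ tends to $0$. Let $z$ be the associated point over $\field'=\bbc((r))$. Then $e(z(r))\to e(z)$ for every energy $e$. If $\sigma_q(\phi(z(r)),\chi)\geq s'$ for small real $r>0$, then $\sigma_q(\phi(z),\chi)\geq s'$.
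\end{lemma}
\begin{proof}
Take a model over the disc, with simple normal crossing special fibre, on which the base ideals of all the linear systems involved are invertible. The metrics extend to smooth metrics on the line bundles which define their non-Archimedean counterparts.

In particular $u/\Lambda$ is bounded. Near a general point of a component $E$ of the special fibre, it tends to the value of $u(z)$ at the divisorial point of $E$. Near the other points it is, up to $o(1)$, a convex combination of such values. The restrictions of $dd^cv_1\wedge\dots\wedge dd^cv_n$ to the fibres converge to its restriction to the special fibre, which does not charge the crossings. Since the $v_i$ are differences of semipositive metrics, the first claim follows.

Near a general point of $E$ we have $r=y_1^{\,k}$ in suitable coordinates. So the tangent space of $E$ is a limit of tangent spaces of fibres over real $r>0$. Condition \eqref{eq_sector} is closed, and therefore holds on all tangent spaces of $E$. We integrate it over subvarieties of $E$, using that $\Sigma_{s'}$ is a convex cone.
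\end{proof}

\noindent The first claim applies in particular to fixed algebraic metrics.

\begin{prop}\label{prop_transfer}
Consider finitely many conditions $\sigma_q(\phi(z),\chi)\geq s'$, and finitely many conditions $e(z)\leq c_e$ on energies. Assume that they hold at complex points of $\cZ$ with $t$ arbitrarily close to $0$. Then, for every $\eps>0$, there is a $\field'$-point satisfying the same slope conditions, and $e(z)\leq c_e+\eps$ for each $e$.
\end{prop}
\begin{proof}
We claim that every energy satisfies $\Lambda e=\log\Gamma+O(1)$ on $\cZ$, with $\Gamma>0$ semialgebraic. This is clear for suprema.

For integrals, we use the multilinearity of Deligne pairings (see \cite{zhang}). It suffices to treat $\log\|\omega\|_z$, where $\omega$ is an algebraic generator of the Deligne pairing of $n+1$ line bundles, each carrying a metric $\frac12\log\sum_j|\xi_{ij}|^2$. Put $\xi_i(a)=\sum_ja_{ij}\xi_{ij}$, with $a$ in a product of unit spheres. The Deligne symbol of these $n+1$ sections is $\operatorname{Res}_z(a)\,\omega$. Here the resultant is a polynomial in $a$ of fixed degree, depending algebraically on $z$.

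At a given point of $X_t$, the mean over $a$ of the logarithm of the norm of $\xi_i(a)$ is a universal constant. By the inductive formula for the Deligne metric, the mean of the logarithm of the norm of the symbol is thus independent of $z$. Comparing the Mahler measure of a polynomial with its maximum gives
$$\log\|\omega\|_z=-\log\max_a|\operatorname{Res}_z(a)|+O(1).$$
This proves the claim.

Choose rational numbers $c_e'\in(c_e,c_e+\eps)$. The slope conditions and the inequalities $\Gamma_e\leq|t|^{-c_e'}$ define a semialgebraic set, which has points with $t$ arbitrarily close to $0$. It therefore contains a semialgebraic arc along which $t\to0$. By Puiseux's theorem, after a reparametrization, the coordinates of this arc are convergent Laurent series in $r>0$. Lemma \ref{lem_arc} concludes the proof.
\end{proof}

\subsection{Bergman kernels preserve slopes.}

\begin{lemma}\label{lem_bergman}
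Fix $N\geq n\geq q$, a slope $s'$ and $\eta>0$. There are an integer $k>\kappa$ and $c,m_0>0$ such that the following holds for $m\geq m_0$.

Let $Y\subset\bbp^N$ be a submanifold of dimension $n$, and $\chi$ the Fubini--Study metric on $H=\mathcal O(1)$. Let $\phi$ be a smooth metric on a line bundle $L$, with $\phi+\kappa\chi$ semipositive. Put $\Phi=m(\phi+k\chi)$ and $B=\sum|\xi_j|^2$, where $(\xi_j)$ is an orthonormal basis of $H^0(K_Y+m(L+kH))$ for $\int|\xi|^2e^{-2\Phi}$. Then
\begin{enumerate}
\item $Be^{-2\Phi}\geq c\,(dd^c\chi)^n$;
\item if $\sigma_q(\phi,\chi)\geq s'$, then $\sigma_q(\frac1{2m}\log B-k\chi,\chi)\geq s'-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof we identify $dd^c\phi$ with the Hermitian form $2\partial\bar\partial\phi$, and constants depend only on $N$. Put $b=dd^c\chi$ and $g=dd^c(\phi+k\chi)\geq b$. Fix $x\in Y$ and unitary affine coordinates $y\in\bbc^N$ centred at $x$.

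Choose $n$ linear forms in $y$ which are nearly orthonormal, both on $\bbc^N$ and on $T_xY$, and whose common zero set meets $Y$ transversally. The Ohsawa--Takegoshi--Manivel theorem \cite{dem} extends, with a universal $L^2$ bound, a section over this finite set which is nonzero only at $x$. This gives (1).

\medskip\noindent\emph{Concentration of the kernel.} Let $\xi_0$ be a unit section orthogonal to all sections vanishing at $x$. Then $\mu=|\xi_0|^2e^{-2\Phi}$ is a probability measure. Put $\varrho^2=|y|^2/(1+|y|^2)$, so that $\partial\bar\partial\log\varrho^2\geq-b$. Let $\zeta$ be a cutoff function on $\bbp^N$, equal to $1$ for $|y|\leq\frac12$ and supported in $|y|<1$. Let $h$ be either $1-\zeta$ or $\zeta\ell$, with $\ell$ a unit linear form in $y$.

For each holomorphic section $\xi$, Hörmander's estimate gives a smooth section $u_\xi$ such that $h\xi-u_\xi$ is holomorphic and
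\begin{equation}\label{eq_hormander}
\int|u_\xi|^2\varrho^{-2n-2}e^{-2\Phi}\leq\frac Cm\int_{|y|\geq1/2}|\xi|^2e^{-2\Phi}.
\end{equation}
Near $x$, the section $u_\xi$ is holomorphic and vanishes to order at least two. So $h\xi-u_\xi$ vanishes at $x$, and $(\bar h\xi_0,\xi)=(\xi_0,h\xi)=(\xi_0,u_\xi)$.

By Cauchy--Schwarz and \eqref{eq_hormander}, the holomorphic projection of $\bar h\xi_0$ has squared norm at most $\frac Cm\int\varrho^2\mu$. The orthogonal part is the minimal solution of $\bar\partial u=\overline{\partial h}\wedge\xi_0$. Hörmander's estimate, with its sharp constant, gives
\begin{equation}\label{eq_variance}
\int|h|^2\mu\leq\frac1m\int|\partial h|_g^2\,\mu+\frac Cm\int\varrho^2\mu.
\end{equation}
The right-hand side is at most $C/m$. Taking $h=\zeta y_j$ and $h=1-\zeta$, we get $\int\varrho^2\mu\leq C/m$.

\medskip\noindent\emph{The curvature bound.} Let $\lambda_j(y)$ be the eigenvalues of $dd^c\phi$ with respect to $b$. The Fubini--Study form is Euclidean up to $O(\varrho^2)$. So there are Hermitian forms $G_y$ on $(\bbc^N)^*$, measurable in $y\in Y$, with eigenvalues $1/(\lambda_j(y)+k)$ and $N-n$ zeros, such that
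$$|\partial(\zeta\ell)|_g^2(y)\leq G_y(\ell)+C\varrho(y)^2.$$
(For $|y|\geq\frac12$, any form with these eigenvalues will do.) Let $G=\int G_y\,\mu$.

The holomorphic section $\xi_\ell=\zeta\ell\xi_0-u_{\xi_0}$ vanishes at $x$, with differential $\ell\otimes\xi_0(x)$. By \eqref{eq_hormander}, \eqref{eq_variance} and the bound on $\int\varrho^2\mu$,
$$m\int|\xi_\ell|^2e^{-2\Phi}\leq G(\ell)+\eps,\qquad\eps=Cm^{-1/2}.$$
At $x$, the form $\partial\bar\partial\log B$ is the sum of the $|d(\xi_j/\xi_0)|^2$, over an orthonormal basis of the sections vanishing at $x$. Hence $\frac1m\partial\bar\partial\log B\geq|\ell|^2/(G(\ell)+\eps)$ on $T_xY$. We take the supremum over $\ell$ and use $1/a\geq2k-k^2a$ for $a>0$. This gives, on $T_xY$,
$$\tfrac1m\partial\bar\partial\log B-kb\ \geq\ (G+\eps)^{-1}-k\ \geq\ \int(k-k^2G_y)\,\mu-k^2\eps.$$

The eigenvalues of $k-k^2G_y$ are the numbers $k\lambda_j/(\lambda_j+k)$ and $k$. As $k\to\infty$, we have $f(k)\to0$, and $f(k\lambda/(\lambda+k))\to f(\lambda)$ uniformly for $\lambda\geq s'$. So we can fix $k$ such that all these forms on $\bbc^N$ have $\sigma_q\geq s'-\eta/2$. By concavity the same holds for their average, and for its restriction to $T_xY$. Taking $m$ large proves (2).
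\end{proof}

\begin{prop}\label{prop_quantize}
Let $\chi$ be algebraic, and fix $q\leq n$, $s'$ and $\eta>0$. There is a parametrized metric $\phi(z)$ on $L$, with $\phi(z)+k'\chi$ semipositive for some fixed $k'$, which has the following property. For small $t$, and every smooth $\phi$ on $X_t$ with $\psi$ semipositive, there is a point $z$ over $t$ such that
\begin{enumerate}
\item $\phi(z)\geq\phi-\eta\Lambda$ and $\la\phi(z)-\phi,(dd^c\rho)^n\ra\leq\eta$;
\item if $\sigma_q(\phi,\chi)\geq s'$, then $\sigma_q(\phi(z),\chi)\geq s'-\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
Slopes are unchanged when $\phi$ and $\chi$ are multiplied by the same positive integer. So Lemma \ref{lem_bergman} applies, with $\eta/2$ in place of $\eta$, for $m$ large and divisible.

Fix an algebraic metric $\rho''$ on an ample bundle $k_0H-K_{\cX/S^*}$, and put $\rho_K=k_0\chi-\rho''$. Let $z$ be the orthonormal basis of the lemma, and set
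$$\phi(z)=\tfrac1m\big(\tfrac12\log B-\rho_K\big)-k\chi.$$
Since $dd^c\rho_K\leq k_0\,dd^c\chi$, property (2) holds for $m$ large.

Next, $2m(\phi(z)-\phi)$ is the logarithm of the ratio of the volume forms $Be^{-2\Phi}$ and $e^{2\rho_K}$. The ratios between $e^{2\rho_K}$, $(dd^c\chi)^n$ and $(dd^c\rho)^n$ are positive, continuous and semialgebraic, so their logarithms are $O(\Lambda)$. Lemma \ref{lem_bergman}(1) thus gives $\phi(z)-\phi\geq-C\Lambda/m$. Jensen's inequality and $\int Be^{-2\Phi}\leq Cm^n$ give
$$\int(\phi(z)-\phi)(dd^c\rho)^n\leq C(\Lambda+\log m)/m.$$
So (1) also holds for $m$ large.
\end{proof}

\section{Energy estimates.}\label{sect_energy}

The results of this section hold both on $X_t$, for $t$ small, and on $X_{\field'}$.

\subsection{Bounded pairs.}

Let $T$ be a polynomial of degree $n-1$ in curvatures of regular metrics, and put
$$D_T(u)=-\la u,dd^cu\wedge T\ra.$$
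If $T\geq0$, then $D_T\geq0$. On $X_t$ this is integration by parts. On a simple normal crossing model, $D_T(u)$ is a positive combination of the numbers $(u(E)-u(E'))^2\,T\cdot E\cdot E'$, where $E\neq E'$ are components of the special fibre. We have
\begin{equation}\label{eq_I}
I(\psi,\psi')=\sum_{j=0}^{n-1}D_{(dd^c\psi)^j\wedge(dd^c\psi')^{n-1-j}}(\psi-\psi').
\end{equation}

Let $\bE$ be the energy pairing. This is the symmetric $(n+1)$-linear form on regular metrics on formal combinations of $A$ and $H$ which vanishes on tuples of reference metrics, and which satisfies
$$\bE(u,v_1,\dots,v_n)=\la u,dd^cv_1\wedge\dots\wedge dd^cv_n\ra$$
when $u$ is a function. Put
$$E(\psi)=\tfrac1{n+1}\bE(\psi^{n+1}),\qquad J(\psi,\psi')=\la\psi-\psi',(dd^c\psi')^n\ra-E(\psi)+E(\psi').$$

The following facts about semipositive metrics on $A$ are standard, with constants depending only on $n$ (\cite[Section 1]{bbegz}, \cite{bj18}, \cite{bj23}).
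\begin{itemize}
\item $E$ is increasing, $J$ is convex in its first argument, and $\frac1{n+1}I\leq J\leq I$.
\item $I$ satisfies a quasi-triangle inequality, and $I((1-\tau)\psi+\tau\psi',\psi)\leq C\tau^2I(\psi,\psi')$.
\item $D_{(dd^cv)^{n-1}}(\psi-\psi')\leq C\,I(\psi,\psi')^\alpha\,\big(I(\psi,v)+I(\psi',v)\big)^{1-\alpha}$.
\end{itemize}

We call a pair $(\phi,\chi)$ of regular metrics \emph{bounded} if $\chi$ and $\psi$ are semipositive, $\|\chi-\rho_H\|\leq R$ and $I(\psi,\rho)\leq R$. From now on, constants may depend on $R$. To say that a new pair is bounded means that it satisfies these conditions with a constant depending on $R$ and the fixed data only. By convexity of $J$, convex combinations of bounded pairs are bounded. A \emph{bounded $p$-form} is a homogeneous polynomial of degree $p$, with bounded coefficients, in the curvatures of a bounded number of bounded pairs.

\begin{remark}\label{rem_bounded}
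In Proposition \ref{prop_quantize}, assume that $(\phi,\chi)$ is bounded, that $\sigma_q(\phi,\chi)\geq s'$, and that $\eta$ is small. Then $(\phi(z),\chi)$ is bounded, independently of $\eta$. Indeed $\psi(z)$ is semipositive by (2), and (1) gives $J(\psi(z),\rho)\leq J(\psi,\rho)+C\eta$.
\end{remark}

\begin{lemma}\label{lem_estimates}
\begin{enumerate}
\item Let $(\phi,\chi)$ and $(\phi',\chi')$ be bounded, and let $u$ be $\phi-\phi'$, $\chi-\chi'$ or $\psi-\psi'$. Let $v$ be a difference of the same kind for two further bounded pairs, and $T$ a bounded $(n-1)$-form. Then
$$|\la u,dd^cv\wedge T\ra|\leq C\big(I(\psi,\psi')+\|\chi-\chi'\|\big)^\alpha\leq C.$$
\item Let $\psi$ be any regular semipositive metric on $A$, and $\mu$ a bounded $n$-form. If $\sup(\psi-\rho)=0$, or if $\mu$ has mass zero, then
$$|\la\psi-\rho,\mu\ra|\leq C\big(1+I(\psi,\rho)^{1/2}\big).$$
\end{enumerate}
\end{lemma}
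\begin{proof}
(1) The metrics $c_0\chi+\rho'$ and $c_0\chi'+\rho'$ are semipositive on $A$, at $I$-distance at most $C\|\chi-\chi'\|$. So we may assume that $u$ and $v$ are differences of metrics on $A$. Moreover, $T$ is a combination of products of semipositive forms dominated by $C\,dd^cv_0$, for a single $v_0$ with $I(v_0,\rho)\leq C$. The claim follows from Cauchy--Schwarz and the last fact above.

(2) We may assume $\sup(\psi-\rho)=0$. We first show that
\begin{equation}\label{eq_submean}
\la\rho-\psi,(dd^c\rho)^n\ra\leq C.
\end{equation}
On $X_{\field'}$, this is the submean value property \cite[Section 1]{bj23} of $X$ over the completed algebraic closure of $\field$.

On $X_t$, apply Proposition \ref{prop_quantize} with $\chi=\rho_H$ and $\eta=1$, and put $u=\psi(z)-\rho$. If \eqref{eq_submean} failed as $t\to0$, the energy
$$(A^n)\,\Lambda^{-1}\sup u-\la u,(dd^c\rho)^n\ra$$
would be unbounded. By Proposition \ref{prop_transfer}, it would be unbounded on $\field'$-points. Since $\rho+k'\rho_H+u$ is semipositive, this contradicts the submean value property for $\rho+k'\rho_H$.

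Now write $\mu=\mu_0+\sum dd^cv_i\wedge T_i$, with $v_i,T_i$ as in (1) and $\mu_0$ a polynomial in $dd^c\rho$ and $dd^c\rho_H$. As $|\mu_0|\leq C(dd^c\rho)^n$, the term $\mu_0$ is handled by \eqref{eq_submean}. For the other terms, put $\tau=\min(1,I(\psi,\rho)^{-1/2})$ and apply (1) to the metric $(1-\tau)\rho+\tau\psi$, which has bounded energy.
\end{proof}

\subsection{A monotonicity inequality.}

Define
$$\cJ_{s'}(\phi,\chi)=\tfrac1{n+1}(\operatorname{Re}-s'\operatorname{Im})\,\bE\big((\phi+\iota\chi)^{n+1}\big),$$
and write $\cJ=\cJ_s$. The first and second derivatives of $\cJ_{s'}$ in $\phi$, in a direction $u$, are
$$\la u,P_{n,s'}(\phi)\ra\qquad\text{and}\qquad-n\,D_{P_{n-1,s'}(\phi)}(u).$$
In this subsection we fix a bounded pair $(w,\chi)$ which is a \emph{strict subsolution}, meaning that $\sigma_{n-1}(w,\chi)\geq s+\delta$ with $\delta>0$. Constants may depend on $\delta$.

\begin{lemma}\label{lem_apriori}
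There is $\eps_1>0$, depending on $\delta$ but not on $R$, with the following property. Let $0\leq\eps,\eta\leq\eps_1$, and let $\phi$ be regular with $\sigma_{n-1}(\phi,\chi)\geq s-\eta$. If
$$\nu(\phi):=P_{n,s-\eta}(\phi)-\eps(dd^c\psi)^n$$
is equal to a bounded $n$-form, then $(\phi,\chi)$ is bounded.
\end{lemma}
\begin{proof}
Put $\phi_\tau=(1-\tau)\phi+\tau w$. By Lemmas \ref{lem_slopes} and \ref{lem_numerical},
$$T_\tau:=P_{n-1,s-\eta}(\phi_\tau)-\eps(dd^c\psi_\tau)^{n-1}\geq(c\tau\delta-\eps)(dd^c\psi_\tau)^{n-1}.$$
We expand the power and use \eqref{eq_I}. For $\eps$ small, this gives
$$\la w-\phi,\nu(\phi)-\nu(w)\ra=n\int_0^1D_{T_\tau}(w-\phi)\,d\tau\geq c\,I(\psi,w+\kappa\chi).$$
The left-hand side is at most $C(1+I(\psi,\rho)^{1/2})$ by Lemma \ref{lem_estimates}(2). The quasi-triangle inequality then bounds $I(\psi,\rho)$.
\end{proof}

\noindent The second derivative of $\cJ$ may degenerate along a segment of approximate solutions. Pushing the segment by $\eps$ towards $w$ gains concavity of order $\eps$, at a cost of order only $\eps^2$. This gives the key estimate of the article.

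\begin{prop}\label{prop_monotone}
Let $(\phi_0,\chi)$ and $(\phi_1,\chi)$ be bounded, and let $\eta>0$. Assume that $\sigma_{n-1}(\phi_i,\chi)\geq s-\eta$ for $i=0,1$, and that
$$\la\phi_1-\phi_0,M(\phi_0)-M(\phi_1)\ra\leq\eta.$$
Then $I(\psi_0,\psi_1)\leq C\sqrt\eta$.
\end{prop}
\begin{proof}
We may assume that $\eta$ is small. For $\tau,\eps\in[0,1]$, put
$$\phi_\tau=(1-\tau)\phi_0+\tau\phi_1,\qquad\phi_\tau^\eps=(1-\eps)\phi_\tau+\eps w.$$
By concavity, $\sigma_{n-1}(\phi_\tau^\eps,\chi)\geq s-\eta+\eps\delta$. Since $P_{n-1,s}=P_{n-1,s-\eta}-\eta Q_{n-1}$, Lemmas \ref{lem_slopes}(2) and \ref{lem_numerical} give
\begin{equation}\label{eq_elliptic}
P_{n-1,s}(\phi_\tau^\eps)\geq(c\eps-C\eta)(dd^c\psi_\tau^\eps)^{n-1}.
\end{equation}
Consider a segment inside the triangle with vertices $\phi_0,\phi_1,w$. By Lemma \ref{lem_estimates}(1), the second derivative of $\cJ$ along it is bounded. By \eqref{eq_elliptic}, it is at most $C\eta$.

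Now fix $\eps=\sqrt\eta$. For $i=0,1$, Taylor's formula gives
\begin{align*}
\cJ(\phi_{1/2}^\eps)&\leq\cJ(\phi_i)+\la\phi_{1/2}^\eps-\phi_i,M(\phi_i)\ra+C\eta,\\
\cJ(\phi_i^\eps)&\geq\cJ(\phi_i)+\la\phi_i^\eps-\phi_i,M(\phi_i)\ra-C\eps^2.
\end{align*}
We subtract and average over $i$. The terms involving $w$ cancel, and we find
$$\cJ(\phi^\eps_{1/2})-\frac{\cJ(\phi_0^\eps)+\cJ(\phi_1^\eps)}2\leq\frac{1-\eps}4\la\phi_1-\phi_0,M(\phi_0)-M(\phi_1)\ra+C\eta\leq C\eta.$$
On the other hand, the left-hand side equals
$$\frac{n(1-\eps)^2}2\int_0^1\min(\tau,1-\tau)\,D_{P_{n-1,s}(\phi_\tau^\eps)}(\phi_1-\phi_0)\,d\tau.$$
By \eqref{eq_elliptic}, \eqref{eq_I} and $dd^c\psi_\tau^\eps\geq(1-\eps)dd^c\psi_\tau$, this is at least $c\,\eps\,I(\psi_0,\psi_1)$.
\end{proof}

\noindent The following remark will be used to check the hypothesis. If $\sigma_n(\phi,\chi)\geq s-\eta$, then $M(\phi)\geq-\eta Q_n(\phi)\geq-C\eta(dd^c\psi)^n$. Hence
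\begin{equation}\label{eq_onesided}
\la u,M(\phi)\ra\leq C\eta\,\la-u,(dd^c\psi)^n\ra\quad\text{whenever }u\leq0.
\end{equation}
Since $M(\phi)$ has mass zero, its total variation is also at most $C\eta$.

\section{Uniform estimates on the complex fibres.}\label{sect_uniform}

In this section we work on $X_t$, and $\chi$ is smooth with Kähler curvature.

\subsection{Strict subsolutions of bounded energy.}

Suppose that a fibre satisfies, for some $c_1>0$,
\begin{equation}\label{eq_margin}
P_{p,s}(L,H)\cdot V\geq c_1\,A^p\cdot V\quad\text{for all }V\text{ of dimension }0<p<n.
\end{equation}
Put $\gamma=(A^n)/(H^n)$. Let $\eps\geq0$ be small in terms of $c_1$. Theorem \ref{thm_nakai} applies, for every $\chi$, to the polynomial
$$(1-\eps)^{-1}\big(P_{n,s}(x,1)-\eps(x+\kappa)^n+\eps\gamma\big).$$
Together with Lemma \ref{lem_slopes}(3), it gives a metric $w_\eps$ with
\begin{equation}\label{eq_perturbed}
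\begin{gathered}
M(w_\eps)=\eps\big((dd^c(w_\eps+\kappa\chi))^n-\gamma(dd^c\chi)^n\big),\\
\sigma_{n-1}(w_\eps,\chi)\geq s+c\eps.
\end{gathered}
\end{equation}
For $\eps=0$ this is the solution of \eqref{eq_main}, which we denote by $\phi_\chi$. It satisfies $\sigma_n(\phi_\chi,\chi)\geq s$.

\begin{lemma}\label{lem_reference}
There is $\delta>0$ such that every $X_t$ with $t$ small carries a bounded pair $(w,\rho_H)$ with $\sigma_{n-1}(w,\rho_H)\geq s+\delta$. In particular, \eqref{eq_margin} holds on all these fibres with the same constant.
\end{lemma}
\begin{proof}
The family is defined over a countable field. So, outside a countable set of values of $t$, the triples $(X_t,L,H)$ are conjugate under automorphisms of $\bbc$, and they are stable because $X_{\bar\field}$ is.

Solve \eqref{eq_main} on one of them, using \cite{clt}, \cite{dp} or \cite{song}. By compactness, $P_{p,s}(\phi)\geq c_1(dd^c\psi)^p$ for $p<n$ and some $c_1>0$. Thus \eqref{eq_margin} holds on this fibre, and hence on all its conjugates.

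We apply \eqref{eq_perturbed} with a fixed $\eps>0$, and then Proposition \ref{prop_quantize}. We obtain $\delta>0$ and a parametrized metric $w(z)$ such that the set
$$\Omega=\{z\in\cZ:\ \sigma_{n-1}(w(z),\rho_H)>s+\delta\}$$
has points over all but countably many small $t$. Since $\Omega$ is semialgebraic, it has points over all small $t$. Since it is open, the semialgebraic function
$$t\mapsto\inf_{z\in\Omega_t}\ \exp\,\sup_{X_t}|w(z)+\kappa\rho_H-\rho|$$
is locally bounded, hence $O(|t|^{-C})$. So we can choose $w$ with $\|w+\kappa\rho_H-\rho\|\leq C$, and this pair is bounded. The last claim follows by integrating Lemma \ref{lem_slopes}(2).
\end{proof}

\noindent A solution of \eqref{eq_main} has $Q_n(\phi)>0$. So $Q_n(L,H)\cdot X>0$, and $s$ is rational.

\begin{prop}\label{prop_uniform}
There is $\delta>0$ with the following property. If $t$ is small and $\|\chi-\rho_H\|\leq R$, there is a bounded pair $(w,\chi)$ with $\sigma_{n-1}(w,\chi)\geq s+\delta$. Moreover, $(\phi_\chi,\chi)$ is bounded.
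\end{prop}
\begin{proof}
Put $\cN(\phi,\chi)=\gamma\,\bE(\psi,\chi^n)-E(\psi)$. Then
$$\cN(\phi,\chi)=J(\psi,\rho)+\la\psi-\rho,\gamma(dd^c\chi)^n-(dd^c\rho)^n\ra+\gamma\,\bE(\rho,\chi^n).$$
By Lemma \ref{lem_estimates}(2), we get
\begin{equation}\label{eq_coercive}
\cN(\phi,\chi)\geq c\,I(\psi,\rho)-C
\end{equation}
for all semipositive $\psi$.

Fix a small $\eps_0>0$. For $0\leq\eps\leq2\eps_0$, the metric $w_\eps$ is a critical point of the translation-invariant functional $\cJ+\eps\cN$. Let $G(\eps,\chi)$ be the critical value. It has three properties.

First, $|G(\eps,\rho_H)|\leq C$. Indeed, for $\chi=\rho_H$ the pair $(w_\eps,\rho_H)$ is bounded by Lemmas \ref{lem_reference} and \ref{lem_apriori}, and Lemma \ref{lem_estimates}(2) then bounds the functional.

Second, $|G(\eps,\chi)-G(\eps,\chi')|\leq C\|\chi-\chi'\|$. Indeed, along the segment from $\chi$ to $\chi'$, the derivative of the critical value is the partial derivative of the functional in $\chi$. This has the form $\la\chi'-\chi,\mu\ra$, where $\mu$ is a polynomial with bounded coefficients in $dd^c\psi$ and $dd^c\chi$. Each monomial is a positive measure of fixed mass, whatever the energy of $\psi$.

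Third, $G$ is convex in $\eps$, and $\partial_\eps G=\cN(w_\eps,\chi)$. Indeed, differentiating \eqref{eq_perturbed} gives $\partial_\eps^2G=nD_T(\partial_\eps w_\eps)$, where
$$T=P_{n-1,s}(w_\eps)-\eps\,(dd^c(w_\eps+\kappa\chi))^{n-1}>0.$$

Together these give
$$\cN(w_{\eps_0},\chi)\leq\eps_0^{-1}\big(G(2\eps_0,\chi)-G(\eps_0,\chi)\big)\leq C.$$
By \eqref{eq_coercive} and \eqref{eq_perturbed}, we may take $w=w_{\eps_0}$. Lemma \ref{lem_apriori} then bounds $(\phi_\chi,\chi)$.
\end{proof}

\subsection{Dependence on the background metric.}

Assume $\|\chi-\rho_H\|\leq R$. Let $v$ be a smooth metric on $A$ with Kähler curvature and bounded energy $I(v,\rho)$. Let $\nu$ be the multiple of $(dd^cv)^n$ of mass $Q_n(L,H)\cdot X$.

For small $\eta>0$, Theorem \ref{thm_nakai} gives a metric $\phi^{\eta,\nu}$ with
$$P_{n,s-\eta}(\phi^{\eta,\nu})=\eta\nu,\qquad\sigma_n(\phi^{\eta,\nu},\chi)\geq s-\eta.$$
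It is bounded by Lemma \ref{lem_apriori}, and $M(\phi^{\eta,\nu})=\eta(\nu-Q_n(\phi^{\eta,\nu}))$. So Lemma \ref{lem_estimates}(2) and Proposition \ref{prop_monotone} give
\begin{equation}\label{eq_source}
I(\psi^{\eta,\nu},\psi_\chi)\leq C\sqrt\eta.
\end{equation}

\begin{prop}\label{prop_holder}
If $t$ is small and $\|\chi-\rho_H\|,\|\chi'-\rho_H\|\leq R$, then
$$I(\psi_\chi,\psi_{\chi'})\leq C\|\chi-\chi'\|^\alpha.$$
\end{prop}
\begin{proof}
The functional $\cJ_{s-\eta}(\phi,\chi)-\eta\la\psi-\rho,\nu\ra$ is concave on the convex set $\{\sigma_{n-1}(\phi,\chi)\geq s-\eta\}$. It therefore attains its maximum $G(\nu,\chi)$ there at the critical point $\phi^{\eta,\nu}$. As in the previous proof,
$$|G(\nu,\chi)-G(\nu,\chi')|\leq C\|\chi-\chi'\|.$$

Take two forms $\nu_0,\nu_1$ as above. By maximality, $G(\nu_1,\chi)-G(\nu_0,\chi)$ lies between the two numbers $\eta\la\psi^{\eta,\nu_i}-\rho,\nu_0-\nu_1\ra$. By \eqref{eq_source} and Lemma \ref{lem_estimates}(1), it follows that
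$$G(\nu_1,\chi)-G(\nu_0,\chi)=\eta\la\psi_\chi-\rho,\nu_0-\nu_1\ra+O(\eta^{1+\alpha}).$$
We subtract the same formula for $\chi'$, and obtain
$$|\la\psi_\chi-\psi_{\chi'},\nu_0-\nu_1\ra|\leq C\eta^{-1}\|\chi-\chi'\|+C\eta^\alpha.$$
Now let $\nu_0$ and $\nu_1$ be associated with $v=\psi_{\chi'}$ and $v=\psi_\chi$. The left-hand side becomes a fixed multiple of $I(\psi_\chi,\psi_{\chi'})$. We may assume that $\|\chi-\chi'\|$ is small, and we take $\eta=\|\chi-\chi'\|^{1/2}$.
\end{proof}

\section{Non-Archimedean solutions of finite energy.}\label{sect_proofs}

On $X^{\mathrm{an}}$, the functionals $I$, $J$, $\bE$ and the mixed Monge--Ampère measures extend strongly continuously to finite-energy metrics. Moreover, $I(\psi,\psi')=0$ only if $\psi-\psi'$ is constant (\cite{bfj15}, \cite{bj18}).

We recall why $\cE^1(A)/\bbr$ is complete for $I$. It suffices to treat a Cauchy sequence of semipositive model metrics $\psi_j$, normalized by $\sup(\psi_j-\rho)=0$. By the compactness theorem of \cite{bfj16}, it has a psh cluster point $\psi$ for pointwise convergence on divisorial points. The functional $J(\cdot,\psi_k)$ is lower semicontinuous for this topology. Hence $J(\psi,\psi_k)\leq\limsup_jJ(\psi_j,\psi_k)$, which tends to $0$ as $k\to\infty$.

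\subsection{Algebraic background metrics.}

Let $\chi$ be algebraic, with $\|\chi-\rho_H\|<R$. The same bound holds on $X_t$ for small $t$, by Lemma \ref{lem_arc}. An \emph{$\eta$-solution} is a model metric $\phi$ over some $\field'$ such that $(\phi,\chi)$ is bounded and
$$\sigma_n(\phi,\chi)\geq s-\eta,\qquad\la\rho-\psi,M(\phi)\ra\leq\eta.$$
Any sufficiently large fixed bound may be used in this definition. The constants below depend on it and on $R$, but not otherwise on $\chi$.

\begin{prop}\label{prop_algebraic}
There is a metric $\Psi(\chi)\in\cE^1(A)$ with the following properties.
\begin{enumerate}
\item Every $\eta$-solution satisfies $I(\psi,\Psi(\chi))\leq C\sqrt\eta$.
\item For every small $\eta>0$, there is a model metric $\phi$ over $\field$ with $\sigma_n(\phi,\chi)\geq s-\eta$ and $I(\psi,\Psi(\chi))\leq C\sqrt\eta$.
\item If $\phi_t$ solves \eqref{eq_main} for $\chi_t$, then $\psi_t\to\Psi(\chi)$ in energy.
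\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: any two $\eta$-solutions are close.} Apply Proposition \ref{prop_quantize}, with $q=n-1$, to the strict subsolutions of Proposition \ref{prop_uniform}. By Remark \ref{rem_bounded} and Proposition \ref{prop_transfer}, we get a bounded pair of model metrics $(w,\chi)$ with $\sigma_{n-1}(w,\chi)\geq s+\delta/2$.

Let $\phi_0,\phi_1$ be $\eta$-solutions. We work over a common extension, and normalize by $\sup(\psi_i-\rho)=0$. By \eqref{eq_onesided} and Lemma \ref{lem_estimates}(2),
$$\la\phi_1-\phi_0,M(\phi_0)\ra=\la\psi_1-\rho,M(\phi_0)\ra+\la\rho-\psi_0,M(\phi_0)\ra\leq C\eta.$$
The same holds with the indices exchanged. Proposition \ref{prop_monotone} gives $I(\psi_0,\psi_1)\leq C\sqrt\eta$.

\medskip\noindent\emph{Step 2: $\eta$-solutions exist.} Apply Proposition \ref{prop_quantize} to $\phi_t$, with $q=n$ and a small error $\eps$. We get a bounded pair $(\phi(z),\chi)$ with $\sigma_n(\phi(z),\chi)\geq s-\eps$.

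The function $u=\phi_t-\phi(z)-\eps\Lambda$ is nonpositive, and $\la-u,(dd^c\rho)^n\ra\leq C\eps$. By Lemma \ref{lem_estimates}(1), $\la-u,(dd^c\psi(z))^n\ra\leq C$. So \eqref{eq_onesided} gives $\la\phi_t-\phi(z),M(\phi(z))\ra\leq C\eps$. As $M(\phi_t)=0$, Proposition \ref{prop_monotone} yields
\begin{equation}\label{eq_close}
I(\psi(z),\psi_t)\leq C\sqrt\eps.
\end{equation}
By Lemma \ref{lem_estimates}(1) again,
$$\la\rho-\psi(z),M(\phi(z))\ra=\la\rho-\psi(z),M(\phi(z))-M(\phi_t)\ra\leq C\eps^\alpha.$$
Since $s$ is rational, the left-hand side is an energy. So is $I(\psi(z),\rho)$. Proposition \ref{prop_transfer} therefore gives a $C\eps^\alpha$-solution.

\medskip\noindent\emph{Step 3: descent and passage to the limit.} The Galois conjugates over $\field$ of an $\eta$-solution $\phi$ are $\eta$-solutions. Their average $\bar\phi$ is invariant, so it is a model metric over $\field$. By Lemma \ref{lem_numerical}, $\sigma_n(\bar\phi,\chi)\geq s-\eta$. By Step 1 and the convexity of $J$, we have $I(\bar\psi,\psi)\leq C\sqrt\eta$.

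By Step 1 again, these averages form a Cauchy family as $\eta\to0$. Its limit $\Psi(\chi)$ satisfies (1) and (2).

\medskip\noindent\emph{Step 4: convergence.} Let $v$ be algebraic on $A$. Suppose that $I(\psi_t,v_t)\geq a$ along a sequence $t\to0$. By \eqref{eq_close}, the corresponding points of Step 2 satisfy
$$I(\psi(z),v)\geq c_na-C\sqrt\eps,$$
where $c_n>0$ comes from the quasi-triangle inequality. We add this condition when applying Proposition \ref{prop_transfer}. By (1), letting $\eps\to0$ gives $I(\Psi(\chi),v)\geq c_n^2a$. Thus
$$\limsup_{t\to0}I(\psi_t,v_t)\leq c_n^{-2}I(\Psi(\chi),v).$$
Since algebraic metrics are dense, (3) follows.
\end{proof}

\subsection{Proof of Theorems A and B.}

\begin{proof}[Proof of Theorem A]
Let $\chi,\chi'$ be algebraic. We let $t\to0$ in Proposition \ref{prop_holder}, using Proposition \ref{prop_algebraic}(3) and Lemma \ref{lem_arc}. This gives
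$$I(\Psi(\chi),\Psi(\chi'))\leq C\|\chi-\chi'\|^\alpha.$$
By completeness, $\Psi$ extends to all continuous psh metrics, with the same estimate. Proposition \ref{prop_algebraic}(2), applied to algebraic approximations of $\chi$, shows that $\Psi(\chi)-\kappa\chi$ is admissible.

Conversely, let $\phi$ be admissible, with approximating pairs $(\phi_j,\chi_j)$. These are bounded for large $j$. The measures $M_j=P_{n,s}(dd^c\phi_j,dd^c\chi_j)$ tend to $0$ in total variation, as noted after \eqref{eq_onesided}. They converge weakly to $P_{n,s}(dd^c\phi,dd^c\chi)$, which proves (2).

By Lemma \ref{lem_estimates}(1),
$$|\la\rho-\psi_j,M_j-M_k\ra|\leq C\big(I(\psi_j,\psi_k)+\|\chi_j-\chi_k\|\big)^\alpha.$$
For fixed $j$, the function $\rho-\psi_j$ is bounded. Letting $k\to\infty$ and then $j\to\infty$, we find $\la\rho-\psi_j,M_j\ra\to0$.

So $\phi_j$ is an $\eta_j'$-solution for $\chi_j$, with $\eta_j'\to0$. By Proposition \ref{prop_algebraic}(1), $I(\psi_j,\Psi(\chi_j))\to0$. Hence $I(\psi,\Psi(\chi))=0$. This proves (1) and (3).
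\end{proof}

\begin{proof}[Proof of Theorem B]
The solutions exist for small $t$ by Lemma \ref{lem_reference}. Choose an algebraic $\chi'$ with $\|\chi-\chi'\|<\eps$, and let $\phi_t'$ be the solutions for $\chi'_t$. For small $t$, Proposition \ref{prop_holder} and Theorem A give
$$I(\psi_t,\psi_t')\leq C\eps^\alpha,\qquad I(\Psi(\chi),\Psi(\chi'))\leq C\eps^\alpha.$$
Since $\psi'_t\to\Psi(\chi')$ in energy and $\eps$ is arbitrary, $\psi_t\to\Psi(\chi)$ in energy.

For the measures, it suffices to treat the positive measures $(dd^c\psi_t)^p\wedge(dd^c\chi_t)^{n-p}$. We test them against $u_t/\Lambda$, where $u$ is a difference of algebraic metrics on $A$. Such functions $u$ span a dense subspace of $C^0(X^{\mathrm{an}})$. By Lemma \ref{lem_estimates}(1), replacing $\psi_t$ and $\chi_t$ by close algebraic metrics changes the integral by an arbitrarily small amount. The same holds on $X^{\mathrm{an}}$. For algebraic metrics, the convergence is Lemma \ref{lem_arc}.
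\end{proof}

\begin{remark}\label{rem_semistable}
Drop the stability assumption, and suppose that an admissible metric exists. After a base change, a subvariety $V\subseteq X_{\bar\field}$ specializes to an effective cycle on the special fibre of each approximating model. Hence $(L+\iota H)^{\dim V}\cdot V\in\Sigma_s$, so that $(X,L,H)$ is semistable.
\end{remark}

\begin{remark}\label{rem_example}
Admissibility does not follow from the equation. Let $\bbp^1\times\bbp^1$, with rulings $f_1,f_2$, degenerate to the Hirzebruch surface $\mathbb F_2$, with negative curve of class $f_2-f_1$. Take $H=2f_1+f_2$, $L=f_1+2f_2$ and $\iota^2=-1$. The generic fibre is stable of slope $0$, and $H$ is ample on this smooth model.

The mixed measures of the two model metrics are supported at a single point. As $P_{2,0}(dd^c\phi,dd^c\chi)$ has mass zero, it vanishes. However, an admissible metric of slope $0$ is psh, whereas this $\phi$ is not, because $L\cdot(f_2-f_1)=-1$.
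\end{remark}

\subsection{Proof of Theorem C.}

Here $\kappa=0$ and $\psi=\phi$. The $J$-functional is $-\cJ$, where $\cJ_{s'}(\phi)=E(\phi)-s'\,\bE(\phi^n,\chi)$. Let $\phi$ be admissible. We show that
\begin{equation}\label{eq_growth}
\cJ(\phi)-\cJ(v)\geq c\,I(\phi,v)^3
\end{equation}
for all $v\in\cE^1(L)$, where $c>0$ depends only on bounds for $I(v,\rho)$ and $\|\chi-\rho_H\|$. This implies the theorem. By density and Theorem A(3), we may assume that $v$ and $\chi$ are algebraic.

On $X_t$, the form associated with $v$ in Section \ref{sect_uniform} is $\nu=s^{-1}(dd^cv)^n$. Up to an additive constant,
$$\cJ_{s-\eta}-\eta\la\cdot-\rho,\nu\ra=\Big(1-\frac\eta s\Big)\cJ-\frac\eta s\,J(\cdot,v).$$
This functional is concave along the weak geodesics joining metrics with Kähler curvature. Indeed, along them $E$ is affine, the term $\bE(\phi^n,\chi)$ is convex \cite{xchen}, and the potentials are pointwise convex in time.

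Its critical point $\phi^{\eta,\nu}$ is therefore a maximizer among all such metrics. In the same way, $\phi_t$ maximizes $\cJ$. Comparing with $v$ and using \eqref{eq_source}, we get
$$\cJ(\phi_t)-\cJ(v)\ \geq\ \cJ(\phi^{\eta,\nu})-\cJ(v)\ \geq\ \frac\eta sJ(\phi^{\eta,\nu},v)\ \geq\ c\eta\big(I(\phi_t,v)-C\sqrt\eta\big).$$
We take $\sqrt\eta$ to be a small multiple of $I(\phi_t,v)$. This proves \eqref{eq_growth} on $X_t$, with $\phi_t$ in place of $\phi$.

Finally, let $v'$ be algebraic and close to $\phi$ in energy. Since $M(\phi_t)=0$, Lemma \ref{lem_estimates}(1) gives $|\cJ(\phi_t)-\cJ(v'_t)|\leq C\,I(\phi_t,v'_t)^\alpha$. By Theorem B, we may thus replace $\phi_t$ by $v_t'$ in the inequality, after decreasing $c$ and up to an arbitrarily small error. We let $t\to0$ using Lemma \ref{lem_arc}, and then let $v'\to\phi$. This proves \eqref{eq_growth}. \qed

\end{document}
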